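\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\RR{\mathbb R}\def\PP{\mathbb P}\def\EE{\mathbb E}\def\WW{\mathbb W}\def\LL{\mathbb L}
\def\cC{\mathcal C}\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cT{\mathcal T}
\def\fD{\mathfrak D}\def\sL{\mathsf L}\def\sr{\mathsf r}\def\F{\mathrm F}\def\dd{\mathbf d}
\def\Lall{\LL^{\infty-}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textsf{Step #1.}}}

\begin{document}
\title{Optimal rate and fluctuations for mean field\\ rough differential equations of any roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}
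\maketitle

\begin{abstract}
We study the particle approximation of the equation
$$dX_t=\F\big(X_t,\cL(X_t)\big)dW_t,$$
where $W$ is a random $1/p$-H\"older rough path. For every $p\ge1$, we prove that the equation is well posed and that each particle lies within $n^{-1/2}$ of its mean field limit, in any dimension. We identify the leading term of the error and deduce a central limit theorem on path space. The accumulated variation of the signal is only asked to have finite exponential moments, and this condition cannot be weakened in general. For $2\le p<3$, this improves the rate $n^{-1/d}$ of Bailleul, Catellier and Delarue under weaker assumptions, and answers their question on fluctuations. Fractional Brownian motions with Hurst index in $(1/4,1/2]$ are covered.
\end{abstract}

\section{Introduction}

Since the works of Kac \cite{Kac} and McKean \cite{McKean}, large populations of weakly interacting particles have been described by a single equation whose coefficients depend on the law of its solution. For Brownian inputs, the accuracy of this description is given by Sznitman's coupling \cite{Sznitman}, and the fluctuations are Gaussian, see Tanaka \cite{Tanaka}. We consider these two questions when the inputs are independent copies of a random rough path. The limit equation and the particle system are
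\begin{align}
dX_t&=\F\big(X_t,\cL(X_t)\big)dW_t,\label{eq:mf}\\
dX^{i,n}_t&=\F\big(X^{i,n}_t,\mu^n_t\big)dW^i_t,\qquad \mu^n_t:=\frac1n\sum_{j=1}^n\delta_{X^{j,n}_t},\label{eq:ps}
\end{align}
with values in $\RR^d$. A drift is included by making time a component of $W$. We write $\overline X^i$ for the solution of \eqref{eq:mf} with the initial condition and the signal of particle $i$.

Cass and Lyons \cite{CassLyons}, and then Bailleul \cite{Bailleul}, studied such models with an interaction in the drift. Bailleul, Catellier and Delarue treated an interaction in the diffusivity, for $1/p$-H\"older signals with $2\le p<3$. They solved \eqref{eq:mf} in \cite{BCD1}, and proved in \cite[Theorem 5.1]{BCD2} that
\begin{equation}\label{eq:old}
\EE\Big[\sup_t|X^{i,n}_t-\overline X^i_t|^r\Big]^{1/r}\le C\varsigma_n,
\end{equation}
where $\varsigma_n$ is $n^{-1/2}$ for $d=1$, $n^{-1/2}\ln(1+n)$ for $d=2$, and $n^{-1/d}$ for $d\ge3$. They assume that the local accumulation of the signal has super-exponential tails. They also need a second such condition on the empirical rough set-up, uniformly in $n$ and over random time intervals. The central limit theorem is stated in \cite{BCD2} as an open question.

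More is known for additive noise. Coghi, Deuschel, Friz and Maurelli \cite{CDFM} proved a central limit theorem in that case, and Galeati, L\^e and Mayorcas \cite{GLM} obtained the rate $n^{-1/2}$ for fractional noise and singular drifts. For $p\ge3$, Delarue and Salkeld \cite{DS1,DS2} constructed the algebraic structure and the controlled paths attached to \eqref{eq:mf}, and postponed the resolution of the equation. We know of no general well-posedness or convergence theorem in that range.

Our main result, Theorem \ref{thm:main}, holds for every $p\ge1$. If $\omega_i$ denotes the input of particle $i$, it says that
\begin{equation}\label{eq:new}
X^{i,n}-\overline X^i=\frac1n\sum_{j\ne i}\psi(\omega_i,\omega_j)+O\big(n^{-1/2-\beta}\big)
\end{equation}
for some $\beta>0$, uniformly in time and in every $\LL^r$. The kernel $\psi$ solves a linearized equation and is centred in its second argument. Hence \eqref{eq:old} holds with $n^{-1/2}$ in place of $\varsigma_n$, and the empirical measure satisfies a central limit theorem. No condition is put on the empirical set-up, and super-exponential tails are replaced by finite exponential moments. For $2\le p<3$, we ask no more regularity of $\F$ than \eqref{eq:old} does. Proposition \ref{prop:sharp} shows that neither the rate nor the moment condition can be improved.

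The proof separates two time scales. On intervals of length $h$, a small negative power of $n$, all the particles move very little, and they can be compared with their limits in the maximum norm. On larger scales, the error follows a linear recursion with $1/h$ steps. Its stability is inherited from the limit equation, which is therefore the only place where accumulations appear. The rate $\varsigma_n$ is avoided because the derivatives of $\F$ of highest order always act on a displacement of the population. They can then be replaced by finite differences, as in Landau's inequality.

Several tools are borrowed. We define solutions by Euler expansions, following Davie \cite{Davie}; see also \cite{Bailleul,FV}. Our expansions are indexed by the partition sequences of \cite{DS2}. The use of accumulations is due to Cass, Litterer and Lyons \cite{CLL}, and Lemma \ref{lem:gronwall} is a mean field relative of the rough Gronwall lemma of \cite{DGHT}. Differentiating the solution with respect to the law of the inputs is Tanaka's idea \cite{Tanaka}. Dimension free bounds for smooth functions of an empirical measure appear in \cite{DLR,CST}, and we use the martingale decomposition found in \cite{JT}. Large deviations, also mentioned in \cite{BCD2}, are not addressed here.

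Section \ref{sec:setup} introduces the set-up and the Euler expansions. The limit equation and its linearization are solved in Section \ref{sec:limit}. Section \ref{sec:particles} contains local estimates for the particle system, and Section \ref{sec:rate} the main results. Gaussian signals and sampling estimates are dealt with in Appendix \ref{app}.

\medskip
\noindent\textbf{\textsf{Notations.}}

$\bullet$ The time interval is $[0,1]$ and $\mathcal S_2:=\{0\le s\le t\le1\}$. We write $x_{s,t}:=x_t-x_s$ for a path, and $\delta f_{s,u,t}:=f_{s,t}-f_{s,u}-f_{u,t}$ for a function on $\mathcal S_2$. We fix $p\ge1$ and set
$$N:=\lfloor p\rfloor,\quad\alpha:=1/p,\quad\theta:=(N+1)\alpha>1,\quad q:=12N^2,\quad\gamma:=1/(d+2).$$

$\bullet$ $(\Omega,\mathcal F,\PP)$ is an atomless Polish probability space, whose points are called \emph{labels}. The \emph{sample} $\omega_1,\omega_2,\dots$ is a sequence of independent labels with law $\PP$. We put $\Lall:=\bigcap_{r<\infty}\LL^r$, and $\dd_1$ is the $1$-Wasserstein distance.

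$\bullet$ For a function $Y$ of the sample, $Y=\cO(a)$ means that $\|Y\|_r:=\EE[|Y|^r]^{1/r}\le C_r\,a$ for all $r$, uniformly in $n$ and in the other parameters. As in \cite{EKY}, $Y\prec a$ means that $Y=\cO(n^\eta a)$ for every $\eta>0$. This last relation is preserved by maxima over polynomially many indices.

\section{From Rough Set-Ups to Euler Expansions}\label{sec:setup}

\subsection{Rough Set-Ups}

\begin{defn}
A \emph{rough set-up} is a family of measurable maps $\WW:\Omega^l\to C(\mathcal S_2;(\RR^m)^{\otimes l})$, $1\le l\le N$, with the following property. Almost surely, for every $n$, the tensors $\WW(\omega_{i_1},\dots,\omega_{i_l})$, $i_1,\dots,i_l\le n$, are the components of an $\alpha$-H\"older rough path over $(\RR^m)^n$. This rough path is weakly geometric if $N\ge3$. Only Chen's relations are required if $N\le2$.
\end{defn}

One should think of $\WW(e_1,\dots,e_l)$ as the iterated integral of $dW(e_1)\otimes\dots\otimes dW(e_l)$. The values on the diagonals of $\Omega^l$ are part of the data. For $N=2$, $\WW(\omega,\omega)$ is the second level of $W(\omega)$, and $\WW(\omega,\omega')$, $\omega\neq\omega'$, is the cross integral of \cite{BCD1,BCD2}.

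A \emph{pattern} of length $|a|=l\le N$ is a sequence $a=(a_1,\dots,a_l)$ of positive integers with $a_1=1$ and $a_{j+1}\le1+\max_{i\le j}a_i$. With $k:=\max_j a_j$, we set
$$\WW^a(e_1,\dots,e_k):=\WW(e_{a_l},\dots,e_{a_1}).$$
Every possible set of coincidences between $l$ labels corresponds to one pattern.

A \emph{population} is one of the probability measures
$$\PP,\qquad\pi_n:=\frac1n\sum_{i=1}^n\delta_{\omega_i},\qquad\pi^\epsilon:=(1-\epsilon)\PP+\epsilon\delta_{\omega'}.$$
Given a population $\pi$, we write $\langle v\rangle_r$ for the $\LL^r(\pi)$ norm, and we set
$$|v|_r(\omega):=|v(\omega)|+\langle v\rangle_r,\qquad
\sr^\pi_{s,t}(\omega):=\max_a\Big(\int|\WW^a_{s,t}(\omega,\cdot)|^2d\pi^{\otimes(k-1)}\Big)^{1/(2|a|)}.$$
The population is $\PP$ when it is not mentioned. Let
$$w_0(s,t,\omega):=\sup_{s=t_0<\dots<t_j=t}\ \sum_i\sr_{t_{i-1},t_i}(\omega)^p.$$

\noindent\textbf{\textsf{Assumption 1.}} \emph{For every pattern, $\sup_{s<t}|\WW^a_{s,t}|/(t-s)^{|a|\alpha}$ belongs to $\Lall(\PP^{\otimes k})$.}

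\smallskip
\noindent\textbf{\textsf{Assumption 2.}} \emph{For every $c>0$, there is a random variable $\cN_c$, with $\EE[e^{\lambda\cN_c}]<\infty$ for all $\lambda>0$, such that $[0,1]$ can be cut into at most $\cN_c(\omega)$ intervals on each of which $w_0(\cdot,\cdot,\omega)\le c$.}

\smallskip
We delete a null set from $\Omega$, so that for every remaining $\omega$ the defining property of a set-up and the finiteness of all the moments in Assumption 1 hold conditionally on $\omega_1=\omega$. Functions on $\Omega$ are then understood pointwise.

Choose $K_0\ge1$ in $\Lall$ with $\sr_{s,t}\le(K_0(t-s))^\alpha$, and set
$$w(s,t):=2^p\big(w_0(s,t)+\langle K_0\rangle_q(t-s)\big),\qquad K:=2^p\big(K_0+\langle K_0\rangle_q\big).$$
For each label, $w$ is superadditive, and
\begin{equation}\label{eq:w}
t-s\le w(s,t)\le K(t-s),\qquad|\sr_{s,t}|_q\le w(s,t)^\alpha.
\end{equation}
Assumption 2 holds for $w$ as well. From now on $\cN_c$ refers to $w$, and we may take $\cN_c\le1+K/c$.

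\subsection{Regularity of the Diffusivity}

Let $\cC^0$ be the class of bounded functions $\Phi(x_1,\dots,x_k,\mu)$ on $(\RR^d)^k\times\mathcal P_2(\RR^d)$, with $k$ arbitrary, that are Lipschitz for the Euclidean distance and $\dd_1$. We say that $\Phi\in\cC^{j+1}$ if $\Phi\in\cC^0$ and if its derivatives $\partial_{x_i}\Phi$ and its Lions derivative $D_\mu\Phi$ exist and belong to $\cC^j$. Here $D_\mu\Phi$ is seen as a function of $k+1$ space variables. We refer to \cite[Chapter 5]{CD} for this calculus.

\smallskip
\noindent\textbf{\textsf{Assumption 3.}} \emph{The diffusivity $\F:\RR^d\times\mathcal P_2(\RR^d)\to\RR^d\otimes\RR^m$ belongs to $\cC^N$.}

\smallskip
Assumptions 1--3 are in force throughout, except in Proposition \ref{prop:sharp}.

\begin{rem}\label{rem:compare}
Let $2\le p<3$. Our assumptions follow from items (a) and (b) of \cite[Theorem 5.1]{BCD2}. Assumption 1 follows from the stretched exponential moments required there of the H\"older norms. Their control dominates $w_0$, so their tail condition on its accumulation implies Assumption 2. Assumption 3 says that the first and second derivatives of $\F$ are bounded and Lipschitz, which is item (b).\footnote{The list in item (b) omits $\partial_x^2\F$ and $\partial_zD_\mu\F$, which inherit the required bounds. Their increments in $\mu$ are controlled by the Lipschitz constants of $\partial_xD_\mu\F$ in $x$ and of $D^2_\mu\F$ in $z$. The increments of $\partial_zD_\mu\F$ in $x$ are controlled by the Lipschitz constant of $\partial_xD_\mu\F$ in $z$. The remaining bounds come from Regularity assumptions 2 in \cite{BCD2}, applied to random variables that differ on a small event.}
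\end{rem}

\subsection{The Euler Step}

For a function $\Phi(x_1,\dots,x_k,\mu)$, set
$$\mathcal D_j\Phi:=\partial_{x_j}\Phi\;\F(x_j,\mu)\quad(j\le k),\qquad\mathcal D_{k+1}\Phi:=D_\mu\Phi(x_{k+1})\;\F(x_{k+1},\mu).$$
For a pattern of length $l$, the function $\F_a:=\mathcal D_{a_l}\cdots\mathcal D_{a_2}\F$ belongs to $\cC^{N+1-l}$.

A \emph{configuration} is a map $x:\Omega\to\RR^d$ in $\LL^2(\pi)$. Its law under $\pi$ is denoted by $\mu_x^\pi$. A \emph{monomial of class $j$}, with kernel $\kappa$, is an expression
\begin{equation}\label{eq:monomial}
\cT^\pi(x)(e_1)=\int\Phi\big(x(e_1),\dots,x(e_k),\mu^\pi_x\big)\,\kappa(e_1,\dots,e_k)\,\pi(de_2)\cdots\pi(de_k),\qquad\Phi\in\cC^j.
\end{equation}
Let $\Xi^{\pi,l}_{s,t}$ be the sum, over the patterns of length $l$, of the monomials with $\Phi=\F_a$ and $\kappa=\WW^a_{s,t}$. The \emph{Euler step} is
$$\Xi^\pi_{s,t}:=\sum_{l=1}^N\Xi^{\pi,l}_{s,t}.$$
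The derivative of $\Phi(\cdot,\frac1n\sum_i\delta_{x^i})$ with respect to $x^j$, through the measure, is $\frac1nD_\mu\Phi(x^j)$. Therefore $\Xi^{\pi_n}$ is exactly the classical Euler step of order $N$ for the finite dimensional equation \eqref{eq:ps}.

If $j+l\le N+1$, the directional derivative $D^j\Xi^{\pi,l}_{s,t}(x)[v_1,\dots,v_j]$ is a finite sum of monomials of class $N+1-l-j$. Their kernels are $\WW^a_{s,t}\otimes v_1(e_{i_1})\otimes\dots\otimes v_j(e_{i_j})$. Dropping $\pi$ from the notation, we get from H\"older's inequality
\begin{align}
\big|D^j\Xi^l_{s,t}(x)[v_1,\dots,v_j]\big|&\le C\,\sr_{s,t}^l\prod_{i=1}^j|v_i|_{q_i},\label{eq:bound}\\
\big|\big(D^j\Xi^l_{s,t}(x)-D^j\Xi^l_{s,t}(\tilde x)\big)[v_1,\dots,v_j]\big|&\le C\,\sr_{s,t}^l\,|x-\tilde x|_{q_0}\prod_{i=1}^j|v_i|_{q_i},\label{eq:lip}
\end{align}
whenever the inverses of the exponents $q_i$ add up to at most $1/2$. The constant does not depend on $\pi$.

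For a path of configurations, we write $x^\natural_{s,t}:=x_{s,t}-\Xi_{s,t}(x_s)$. Then
\begin{equation}\label{eq:delta}
\delta x^\natural_{s,u,t}=\fD_{s,u,t}(x_s,x^\natural_{s,u}),
\end{equation}
where the \emph{defect} is
$$\fD_{s,u,t}(x,\rho):=\Xi_{s,u}(x)+\Xi_{u,t}\big(x+\Xi_{s,u}(x)+\rho\big)-\Xi_{s,t}(x).$$
The next lemma holds at every label if $\pi=\PP$, almost surely at the sample labels if $\pi=\pi_n$, and for almost every $(\omega,\omega')$ if $\pi=\pi^\epsilon$.

\begin{lem}\label{lem:defect}
For $\rho\in\LL^q(\pi)$, put $y(\lambda):=\sum_{k=1}^N\lambda^k\Xi^k_{s,u}(x)+\lambda^N\rho$. The defect $\fD_{s,u,t}(x,\rho)$ is a finite sum of integrals over $\lambda\in[0,1]$, with universal polynomial weights, of the terms
\begin{equation}\label{eq:terms}
D^j\Xi^l_{u,t}\big(x+y(\lambda)\big)\big[y^{(k_1)}(\lambda),\dots,y^{(k_j)}(\lambda)\big],\qquad j,k_i\ge1,\quad l+\sum_ik_i=N+1.
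\end{equation}
At a label where $|\sr_{s,u}|_q,|\sr_{u,t}|_q\le\sigma\le1$, we have, for any $\rho\in\LL^4(\pi)$,
\begin{equation}\label{eq:D1}
|\fD_{s,u,t}(x,\rho)|\le C\big(\sigma^{N+1}+\sigma|\rho|_4\big).
\end{equation}
If moreover $|\rho|_q,|\tilde\rho|_q\le C_1\sigma^N$, then, with $C$ depending on $C_1$,
\begin{equation}\label{eq:D2}
|\fD_{s,u,t}(x,\rho)-\fD_{s,u,t}(\tilde x,\tilde\rho)|\le C\big(\sigma^{N+1}|x-\tilde x|_4+\sigma|\rho-\tilde\rho|_4\big).
\end{equation}
\end{lem}

\begin{proof}
\step1 Let $g_l(\lambda):=\Xi^l_{u,t}(x+y(\lambda))$. We claim that
\begin{equation}\label{eq:algebra}
\sum_{l=1}^N\sum_{k=0}^{N-l}\frac{g_l^{(k)}(0)}{k!}=\Xi_{s,t}(x)-\Xi_{s,u}(x).
\end{equation}
Consider first a finite population. Let $V_I$ be the composition, along a word $I$, of the vector fields of \eqref{eq:ps}. For $k\le N-1$ and $f$ of class $C^k$, the $k$-th Taylor coefficient at $0$ of $f(x+y(\lambda))$ is $\sum_{|I|=k}V_If(x)\WW^I_{s,u}$. This is obvious for $k\le1$. In the weakly geometric case, $\WW_{s,u}$ is the truncated signature of a Lipschitz path $\mathsf w$, by Chow's theorem \cite[Chapter 7]{FV}. Both quantities are then the $k$-th Taylor coefficient of $f$ evaluated at the end point of the ordinary differential equation driven by $\lambda\mathsf w$. We take $f=V_J\mathrm{Id}$, $|J|=l$, and \eqref{eq:algebra} follows from Chen's relations.

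For a general population and a label $\omega$, apply the finite case to $\omega$ and $n-1$ labels drawn independently from $\pi$. Both sides of \eqref{eq:algebra} are finite sums of monomials of class $0$. As $n\to\infty$, they converge in probability to their counterparts for $\pi$, by the law of large numbers. This proves the claim.

Now expand each $g_l(1)$ by Taylor's formula, with an integral remainder involving $g_l^{(N+1-l)}$. By \eqref{eq:algebra}, only the remainders are left in the defect, and the chain rule gives \eqref{eq:terms}.

\step2 Assume $|\rho|_q,|\tilde\rho|_q\le C_1\sigma^N$. By \eqref{eq:bound} and \eqref{eq:lip} with $j=0$, and by H\"older's inequality, we have for $0\le k\le N$
$$|y^{(k)}|_{6N}\le C\sigma^k,\qquad|y^{(k)}-\tilde y^{(k)}|_3\le C\big(\sigma^k|x-\tilde x|_4+|\rho-\tilde\rho|_4\big).$$
We insert these bounds in \eqref{eq:terms}, using \eqref{eq:bound} and \eqref{eq:lip}. A difference receives the exponent $3$, and the other factors, of which there are at most $N$, receive the exponent $6N$. This gives \eqref{eq:D2}, and also \eqref{eq:D1} for $\rho=0$. Finally, $|\fD(x,\rho)-\fD(x,0)|\le C\sigma|\rho|_2$ by \eqref{eq:lip}.
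\end{proof}

\section{Analysis of the Mean Field Equation}\label{sec:limit}

\subsection{Solving the Equation}

\begin{defn}
A \emph{solution} of \eqref{eq:mf} is a measurable map $X:\Omega\to C([0,1];\RR^d)$, with $X_t\in\LL^2$, such that $|X^\natural_{s,t}|\le R\,(t-s)^{\theta'}$ on $\mathcal S_2$ for some $\theta'>1$ and $R\in\LL^8$.
\end{defn}

\begin{thm}\label{thm:wp}
For every $X_0\in\LL^2$, equation \eqref{eq:mf} has a solution, which is unique up to a null set. There are constants $c,C>0$ such that
\begin{equation}\label{eq:apriori}
|X^\natural_{s,t}|\le C\big(K^2(t-s)\big)^\theta,\qquad\text{and}\qquad|X^\natural_{s,t}|\le Cw(s,t)^\theta\quad\text{if }w(s,t)\le c.
\end{equation}
\end{thm}

For $N=2$, \eqref{eq:apriori} shows that $X$ is a random controlled path in the sense of \cite{BCD1}, once $t-s$ is added to their control. Its derivatives are $\F(X,\cL(X))$ and $0$, and $\Xi_{s,t}(X_s)$ is the local approximation that defines their rough integral. So $X$ is the solution of \cite{BCD1} when their assumptions hold.

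We work on the grid of mesh $h\in2^{-\mathbb N}$. A label is \emph{active} if $K\le h^{-1/2}$, and \emph{frozen} otherwise. With $\chi_h$ the indicator of the active labels, the \emph{scheme} started from a configuration $x_{t_0}$ at a grid time $t_0$ is
\begin{equation}\label{eq:scheme}
x_{t+h}=x_t+\chi_h\,\Xi_{t,t+h}(x_t).
\end{equation}
A single step has $w\le\sqrt h$ at an active label. At a frozen label, $K^2(t-s)\ge1$ for all grid times $s<t$.

We use the following form of the sewing lemma. Let $f_{s,t}$ be defined on a grid interval, and vanish on consecutive points. If $|\delta f_{s,u,t}|\le Aw(s,t)^\theta$, then Young's argument of point removal gives $|f_{s,t}|\le C_\theta Aw(s,t)^\theta$. Suppose now that $w\le c$ on the interval, with $C_\theta C_0c^\alpha\le1/2$. Applying the previous fact to bound $\max|f|/w^\theta$ in terms of itself, we get
\begin{equation}\label{eq:sewing}
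|\delta f_{s,u,t}|\le Aw(s,t)^\theta+C_0w(s,t)^\alpha|f_{s,u}|\quad\Longrightarrow\quad|f_{s,t}|\le2C_\theta Aw(s,t)^\theta.
\end{equation}

\begin{lem}\label{lem:apriori}
For $h$ small, the scheme satisfies the first bound in \eqref{eq:apriori} at every label, and the second one at active labels. The constants do not depend on $h$, $t_0$ or $x_{t_0}$.
\end{lem}

\begin{proof}
For $\ell\in(0,1)$, let $M:=\max_{0<t-s\le\ell}\langle x^\natural_{s,t}\rangle_4/(t-s)^{N\alpha}$, which is finite. Let $t-s\le\ell$. At an active label, \eqref{eq:delta}, \eqref{eq:D1} and \eqref{eq:sewing} give, for some small $c$,
$$|x^\natural_{s,t}|\le C(1+M)w(s,t)^\theta\qquad\text{if }w(s,t)\le c.$$
If the label is active and $K(t-s)>c\ge\sqrt h$, we cut $[s,t]$ into at most $CK(t-s)$ grid intervals of length at most $c/K$. This gives $|x_{s,t}|\le C(1+M)K(t-s)$. If the label is frozen, $x_{s,t}=0$. In these two cases $K^2(t-s)\ge c$, so \eqref{eq:bound} gives $|\Xi_{s,t}(x_s)|\le C(K^2(t-s))^\theta$. At every label, we thus have
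$$|x^\natural_{s,t}|\le C(1+M)\big(K^2(t-s)\big)^\theta.$$
It follows that $M\le C(1+M)\ell^\alpha$, so $M\le1$ for a suitable $\ell$. We now decrease $c$ so that $c\le\ell$. The same cutting argument covers the intervals longer than $\ell$.
\end{proof}

\begin{lem}\label{lem:gronwall}
Fix $C_0,c_0>0$. There is $G\in\Lall$ such that the following holds for all small $h$. Let $z_t$, $z^\natural_{s,t}$ and $b\ge0$ be in $\LL^8$, where $s<t$ are grid times in $[t_0,1]$. Writing $w=w(s,t)$, assume that at almost every label:
\begin{enumerate}
\item[(i)] $|z_{s,t}-z^\natural_{s,t}|\le C_0(w^\alpha+w^{N\alpha})(|z_s|_4+b)$;
\item[(ii)] if the label is frozen, $z$ is constant in time;
\item[(iii)] if it is active, $z^\natural_{t,t+h}=0$ for all $t$ and, when $w\le c_0$,
$$|\delta z^\natural_{s,u,t}|\le C_0w^\theta(|z_s|_4+b)+C_0w^\alpha|z^\natural_{s,u}|_4.$$
\end{enumerate}
Then, at every label where these conditions hold,
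$$|z_t|+\frac{|z^\natural_{s,t}|}{(t-s)^\theta}\le G\big(|z_{t_0}|_8+|b|_8\big).$$
\end{lem}

\begin{proof}
Let $J$ be a grid interval of length at most $\ell$, starting at $t_1$. Set
$$z^*:=\max_J|z|,\qquad M:=\max_{s\in J}\langle z_s\rangle_4+\max_{s<t\in J}\frac{\langle z^\natural_{s,t}\rangle_4}{(t-s)^{N\alpha}}.$$
Take an active label and a grid interval $I\subset J$ with $w(I)\le c$, for $c$ small in terms of $C_0$ and $c_0$. By (iii) and \eqref{eq:sewing},
\begin{equation}\label{eq:loc}
|z^\natural_{s,t}|\le Cw(s,t)^\theta\big(\max_I|z|+M+b\big),\qquad s,t\in I.
\end{equation}
Together with (i), and for $c$ small enough, this gives
$$\max_I|z|\le2|z_{\min I}|+C(K\ell)^\alpha(M+b).$$
If $\sqrt h\le c$, then $J$ is the union of at most $2\cN_c$ such intervals. Indeed, we take the largest grid interval inside each piece of the partition of Assumption 2, and add the single steps that straddle two pieces. Hence
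$$z^*\le C4^{\cN_c}\big(|z_{t_1}|+(K\ell)^\alpha(M+b)\big).$$
This is also true at frozen labels. Moreover,
$$|z^\natural_{s,t}|\le C\big(K^2(t-s)\big)^\theta(z^*+M+b),\qquad s,t\in J.$$
This follows from \eqref{eq:loc} if the label is active and $K(t-s)\le c$. In the other cases $K^2(t-s)\ge c$, and it follows from (i).

The variable $G_0:=CK^{2\theta+\alpha}4^{\cN_c}$ is in $\Lall$ by Assumptions 1 and 2. The last two displays give
$$M\le\big\langle G_0(|z_{t_1}|+b)\big\rangle_4+\ell^\alpha\langle G_0\rangle_4M.$$
We choose $\ell$ so that $\ell^\alpha\langle G_0\rangle_4\le1/2$. On $J$, we obtain
$$|z_t|+\frac{|z^\natural_{s,t}|}{(t-s)^\theta}\le CG_0\Big(|z_{t_1}|+b+\big\langle G_0(|z_{t_1}|+b)\big\rangle_4\Big).$$
We iterate this bound over at most $1+2/\ell$ consecutive intervals, using the Cauchy--Schwarz inequality in the last term. This proves the estimate on $z$. The estimate on $z^\natural_{s,t}$ follows by taking $J=[s,t]$ if $t-s\le\ell$, and from (i) otherwise.
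\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $x$ and $\tilde x$ be two trajectories of the scheme. By \eqref{eq:lip}, \eqref{eq:delta}, \eqref{eq:D2} and Lemma \ref{lem:apriori}, the differences $x-\tilde x$ and $x^\natural-\tilde x^\natural$ satisfy the conditions of Lemma \ref{lem:gronwall} with $b=0$. So $|x_t-\tilde x_t|\le G|x_{t_0}-\tilde x_{t_0}|_8$.

Let $x^h$ be the scheme started from $X_0$ at time $0$. Suppose that $y_0=X_0$ and that $y$ satisfies \eqref{eq:scheme} up to an additive error $E_t$ at each step. Restarting the scheme from each $y_s$ and telescoping, we get
\begin{equation}\label{eq:fan}
|y_t-x^h_t|\le G\sum_{s<t}|E_s|_8,\qquad E_s=y^\natural_{s,s+h}+(1-\chi_h)\Xi_{s,s+h}(y_s).
\end{equation}
The last term in $E_s$ is at most $C(K^2h)^\theta$.

Taking $y=x^{h/2}$, we find that $|x^{h/2}_t-x^h_t|\le G'h^{\theta-1}$ with $G'\in\Lall$. So $x^h_t$ converges at dyadic times, at every label and in $\LL^2$. Every label is eventually active, so the limit satisfies \eqref{eq:apriori} at dyadic times. It extends by continuity to a solution. Taking for $y$ any solution, \eqref{eq:fan} shows that it is the limit of $x^h$, which proves uniqueness.
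\end{proof}

\subsection{The Linearized Equation}

From now on, $X_0\in\Lall$ and $X$ is the solution. The derivative of the Euler step along $X$ has the form
$$\sL_{s,t}z(\omega):=D\Xi_{s,t}(X_s)[z](\omega)=A_{s,t}(\omega)z(\omega)+\int B_{s,t}(\omega,\omega')z(\omega')\PP(d\omega').$$
Here $A$ collects the monomials in which $z$ is evaluated at the first label, and $B$ collects the others. The moments of $A$ and $B$ are bounded uniformly in $s,t$. The derivative with respect to the population is
$$\Gamma_{s,t}(\omega,\omega'):=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\Xi^{\pi^\epsilon}_{s,t}(X_s)(\omega).$$
It is given by formula \eqref{eq:dot} below, and it is centred in $\omega'$.

\begin{prop}\label{prop:psi}
Up to a null set, there is a unique continuous process $\psi_t(\omega,\omega')$ with $\psi_0=0$ such that, for some $R\in\Lall(\PP^{\otimes2})$,
\begin{equation}\label{eq:psi}
\psi^\natural_{s,t}:=\psi_{s,t}-\sL_{s,t}\psi_s(\cdot,\omega')-\Gamma_{s,t}\quad\text{satisfies}\quad|\psi^\natural_{s,t}|\le R\,(t-s)^\theta.
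\end{equation}
It is centred in $\omega'$, and its $\alpha$-H\"older norm has finite moments of all orders. Moreover, there is $G\in\Lall$ such that, for $h$ small, the propagator $P_{s,t}$ of the recursion $z_{t+h}=z_t+\chi_h\sL_{t,t+h}z_t$ satisfies, at every label,
\begin{equation}\label{eq:prop}
|P_{s,t}z|\le G|z|_8,\qquad z\in\Lall.
\end{equation}
\end{prop}

Formally, $\psi(\cdot,\omega')$ is the derivative at $\epsilon=0$ of the solution of \eqref{eq:mf} in the population $\pi^\epsilon$.

\begin{proof}
\step1 We show that, for some $b\in\Lall(\PP^{\otimes2})$,
\begin{equation}\label{eq:Gamma}
|\Gamma_{s,t}|\le b\,(t-s)^\alpha,\qquad
\big|\Gamma_{s,u}+\Gamma_{u,t}+\sL_{u,t}\Gamma_{s,u}-\Gamma_{s,t}\big|\le b\,(t-s)^\theta.
\end{equation}
In this step $b$ may change from line to line, but it does not depend on $s,u,t,\lambda,\epsilon$. The first bound follows from the elementary estimate \eqref{eq:atom}.

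The second quantity is the derivative at $0$ of $\fD^{\pi^\epsilon}_{s,u,t}(X_s,X^\natural_{s,u})$. We write the terms \eqref{eq:terms} for $\pi^\epsilon$ and for $\PP$, with curves $y_\epsilon$ and $y$. By \eqref{eq:apriori} and \eqref{eq:atom}, for $0\le k\le N$,
$$|y^{(k)}|+|y_\epsilon^{(k)}|\le b\,(t-s)^{k\alpha},\qquad|y_\epsilon^{(k)}-y^{(k)}|\le\epsilon\,b\,(t-s)^{k\alpha}.$$
These bounds also hold at the label $\omega'$ itself, with $b(\omega',\omega')\in\Lall$, because Assumption 1 covers the diagonals. By \eqref{eq:bound} and \eqref{eq:lip}, replacing $y_\epsilon$ by $y$ changes each term by at most $\epsilon b(t-s)^\theta$. What remains are monomials of class $0$ with kernels of order $(t-s)^\theta$. By \eqref{eq:atom}, replacing $\pi^\epsilon$ by $\PP$ in them has the same cost. This proves \eqref{eq:Gamma}.

\step2 Fix $\omega'$ outside a null set, and consider the recursion
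$$z_{t+h}=z_t+\chi_h\big(\sL_{t,t+h}z_t+\Gamma_{t,t+h}\big),$$
started from an element of $\Lall$. Define $z^\natural$ as in \eqref{eq:psi}. Then
$$\delta z^\natural_{s,u,t}=D\fD_{s,u,t}(X_s,X^\natural_{s,u})[z_s,z^\natural_{s,u}]+\big(\Gamma_{s,u}+\Gamma_{u,t}+\sL_{u,t}\Gamma_{s,u}-\Gamma_{s,t}\big).$$
The first term is a limit of difference quotients, to which \eqref{eq:D2} applies thanks to \eqref{eq:apriori}. With \eqref{eq:bound} and \eqref{eq:Gamma}, this shows that the conditions of Lemma \ref{lem:gronwall} hold. The same is true, at every label and with $b=0$, when $\Gamma$ is removed. This gives \eqref{eq:prop}.

Let $z^h$ start from $0$ at time $0$. By Lemma \ref{lem:gronwall}, $z^h$ and $z^{h,\natural}_{s,t}/(t-s)^\theta$ are bounded by one variable of $\Lall(\PP^{\otimes2})$. We conclude as in the proof of Theorem \ref{thm:wp}, since \eqref{eq:prop} gives the analogue of \eqref{eq:fan}, and $1-\chi_h\le(K^2h)^\theta$. The recursion preserves centring in $\omega'$, so the limit is centred. The H\"older bound follows from \eqref{eq:psi} and \eqref{eq:Gamma}.
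\end{proof}

\section{Particle System and Consistency}\label{sec:particles}

Particle $i$ starts from $X_0(\omega_i)$, and \eqref{eq:ps} is driven by the rough path attached to $\omega_1,\dots,\omega_n$. We have $\overline X^i=X(\omega_i)$. We identify configurations on the sample with vectors, and write $|v|_\infty:=\max_{i\le n}|v(\omega_i)|$, $\Xi^n:=\Xi^{\pi_n}$ and $\fD^n:=\fD^{\pi_n}$. The associated operator norm is also denoted by $|\cdot|_\infty$.

The vector fields of \eqref{eq:ps} are of class $\mathrm{Lip}^{N+1}$. By the classical theory \cite{Davie,FH,FV}, the system has a unique solution $X^n$, and $X^{n,\natural}_{s,t}:=X^n_{s,t}-\Xi^n_{s,t}(X^n_s)$ is of order $(t-s)^\theta$, with a random constant that depends on $n$.

To control this constant, choose $K_n\prec1$ such that $K_n\ge\max_iK(\omega_i)^2$ and $2|\sr^{\pi_n}_{s,t}|_\infty\le(K_n(t-s))^\alpha$. This is possible by Assumption 1. Let $\Theta$ be the supremum of $|X^{n,\natural}_{s,t}|_\infty/(K_n(t-s))^\theta$ over $K_n(t-s)\le c$. Cutting $[s,t]$ at its midpoint and using \eqref{eq:D1}, we get $\Theta\le2^{1-\theta}\Theta+C+Cc^\alpha\Theta$. So, for a small deterministic $c$,
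\begin{equation}\label{eq:apriorin}
|X^{n,\natural}_{s,t}|_\infty\le C\big(K_n(t-s)\big)^\theta\quad\text{if }K_n(t-s)\le c,\qquad\sup_t|X^n_{0,t}|_\infty\le CK_n.
\end{equation}
The second bound follows by cutting $[0,1]$ into intervals of length at most $c/K_n$.

Define the matrix $\sL^n_{s,t}$ by
$$(\sL^n_{s,t}z)^i:=A_{s,t}(\omega_i)z^i+\frac1n\sum_{j\ne i}B_{s,t}(\omega_i,\omega_j)z^j.$$

\begin{lem}\label{lem:consistency}
Uniformly in $i\le n$ and $s\le u\le t$,
\begin{align}
(\Xi^n_{s,t}-\Xi_{s,t})(X_s)(\omega_i)&\prec n^{-1/2}(t-s)^\alpha,\label{eq:c1}\\
(\Xi^n_{s,t}-\Xi_{s,t})(X_s)(\omega_i)-\frac1n\sum_{j\ne i}\Gamma_{s,t}(\omega_i,\omega_j)&\prec n^{-1/2-\gamma},\label{eq:c2}\\
\big|D\Xi^n_{s,t}(X_s)-\sL^n_{s,t}\big|_\infty&\prec n^{-\gamma},\label{eq:c3}\\
(\fD^n_{s,u,t}-\fD_{s,u,t})(X_s,X^\natural_{s,u})(\omega_i)&\prec n^{-1/2}(t-s)^\theta.\label{eq:c4}
\end{align}
\end{lem}

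\begin{proof}
We use Lemma \ref{lem:sampling}. The monomials in $\Xi^l$ are of class $1$, so its item (ii) gives \eqref{eq:c2} and
\begin{equation}\label{eq:c5}
\big|(\Xi^{n,l}_{s,t}-\Xi^l_{s,t})(X_s)\big|_\infty\prec n^{-1/2}(t-s)^{l\alpha},
\end{equation}
hence \eqref{eq:c1}. Item (i), applied to the monomials in $A$ and $B$, gives \eqref{eq:c3}; the omitted term $j=i$ is $\cO(1/n)$.

For \eqref{eq:c4}, write the terms \eqref{eq:terms} for $\pi_n$ and for $\PP$, with curves $y_n$ and $y$. By \eqref{eq:apriori} and \eqref{eq:c5}, for $0\le k\le N$,
$$|y^{(k)}|_\infty+|y_n^{(k)}|_\infty\prec(t-s)^{k\alpha},\qquad|y_n^{(k)}-y^{(k)}|_\infty\prec n^{-1/2}(t-s)^{k\alpha}.$$
By \eqref{eq:bound} and \eqref{eq:lip}, replacing $y_n$ by $y$ costs $\prec n^{-1/2}(t-s)^\theta$. The curve $y$ does not depend on the sample. Each remaining term is the derivative, in the direction $y^{(k_j)}$, of
$$x\longmapsto D^{j-1}\Xi^{\pi,l}_{u,t}(x)\big[y^{(k_1)},\dots,y^{(k_{j-1})}\big],$$
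which is a sum of monomials of class $N+2-l-j\ge1$. We divide each $y^{(k)}$ by $(t-s)^{k\alpha}$ and $\WW^a_{u,t}$ by $(t-s)^{l\alpha}$, and conclude with item (iii) of Lemma \ref{lem:sampling}.
\end{proof}

\section{Rate of Convergence and Fluctuations}\label{sec:rate}

Let $\overline\mu^n_t$ be the empirical measure of $\overline X^1_t,\dots,\overline X^n_t$.

\begin{thm}\label{thm:main}
Let $p\ge1$, let Assumptions 1--3 hold, and let $X_0\in\Lall$. There is $\beta>0$, depending only on $p$ and $d$, with the following property. For every $r\ge1$ there is a constant $C$ such that, for all $n\ge1$,
\begin{gather}
\sup_{i\le n}\Big\|\sup_t|X^{i,n}_t-\overline X^i_t|\Big\|_r+\Big\|\sup_t\dd_1(\mu^n_t,\overline\mu^n_t)\Big\|_r\le Cn^{-1/2},\label{eq:rate}\\
\Big\|\max_{i\le n}\,\sup_t\Big|X^{i,n}_t-\overline X^i_t-\frac1n\sum_{j\ne i}\psi_t(\omega_i,\omega_j)\Big|\Big\|_r\le Cn^{-1/2-\beta}.\label{eq:expansion}
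\end{gather}
\end{thm}

\begin{rem}
Three comments are in order.

$\bullet$ For a given $r$, the proof uses only finitely many moments of $X_0$. It is thus enough that $X_0\in\LL^{q(r)}$ for some finite $q(r)$, as in \cite{BCD2}. By Remark \ref{rem:compare}, Theorem 5.1 of \cite{BCD2} holds with $n^{-1/2}$ in place of $\varsigma_n$, and without its item (c).

$\bullet$ The estimate concerns the distance between the particles and their independent limits. The distance $\dd_1(\overline\mu^n_t,\cL(X_t))$ does depend on the dimension in general, see \cite{FG}.

$\bullet$ The assumptions on the signal hold for the Gaussian processes of \cite{BCD2}, and for fractional Brownian motion with Hurst index in $(1/4,1/2]$. See Proposition \ref{prop:gauss}.
\end{rem}

\begin{proof}
Fix $\alpha'\in(0,\alpha)$ and $\theta'\in(1,\theta)$, and set
$$Z^i:=X^{i,n}-\overline X^i,\qquad U^i:=\frac1n\sum_{j\ne i}\psi(\omega_i,\omega_j),\qquad V:=Z-U.$$
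Given $\omega_i$, the terms of $U^i$ are independent and centred. So $U^i_{s,t}=\cO(n^{-1/2}(t-s)^\alpha)$ by the Marcinkiewicz--Zygmund inequality. By Kolmogorov's criterion, the $\alpha'$-H\"older norm of $U^i$ is $\cO(n^{-1/2})$. Since $\dd_1(\mu^n_t,\overline\mu^n_t)\le\frac1n\sum_i|Z^i_t|$, it is enough to prove \eqref{eq:expansion}.

Let $h$ be the power of $2$ with $\frac12n^{-\gamma/2}<h\le n^{-\gamma/2}$, and let $\eta>0$ be small. The bounds $Y\prec a$ used below are of two kinds. Some are indexed by grid times and particles, and there are polynomially many of them. The others are \eqref{eq:c1} and \eqref{eq:c4} on all dyadic intervals, with $u$ the midpoint; we use them with $\alpha'$ and $\theta'$ in place of $\alpha$ and $\theta$. By Markov's inequality and a union bound, they all hold in the form $|Y|\le n^\eta a$ on one event, whose complement has probability $O(n^{-D})$ for every $D$. For the second kind, the spare power of the length makes the sum over the generations converge.

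By \eqref{eq:apriori} and \eqref{eq:apriorin}, $\sup_t|V_t|_\infty\prec1$, so the complement of this event is negligible. We work on the event, with $n$ large, and write $\lesssim$ for an inequality up to a factor $Cn^{C\eta}$. All the sample labels are then active, and $K_nh\le c$. For a grid time $\tau$, set
$$S_\tau:=n^{-1/2}+\sup_{t\le\tau}|Z_t|_\infty.$$

\step1 \emph{Scales below $h$.} Let $Z^\natural:=X^{n,\natural}-X^\natural$ on the sample. Let $[s,t]\subset[0,\tau]$ be a dyadic interval of length at most $h$, with midpoint $u$. By \eqref{eq:delta},
$$\delta Z^\natural_{s,u,t}=\big[\fD^n(X^n_s,X^{n,\natural}_{s,u})-\fD^n(X_s,X^\natural_{s,u})\big]+(\fD^n-\fD)(X_s,X^\natural_{s,u}).$$
We bound the bracket by \eqref{eq:D2} with $\sigma=(K_n(t-s))^\alpha$, which is allowed by \eqref{eq:apriori} and \eqref{eq:apriorin}. We bound the last term by \eqref{eq:c4}. This gives
$$|\delta Z^\natural_{s,u,t}|_\infty\lesssim(t-s)^{\theta'}S_\tau+(t-s)^\alpha|Z^\natural_{s,u}|_\infty.$$
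The supremum $\Theta$ of $|Z^\natural_{s,t}|_\infty/(t-s)^{\theta'}$ over these intervals is finite, and it satisfies
$$\Theta\le2^{1-\theta'}\Theta+Cn^{C\eta}(S_\tau+h^\alpha\Theta).$$
For $\eta$ small, we deduce that
\begin{equation}\label{eq:Znat}
|Z^\natural_{s,t}|_\infty\lesssim(t-s)^{\theta'}S_\tau.
\end{equation}
Next, we have
\begin{equation}\label{eq:Zinc}
Z_{s,t}=Z^\natural_{s,t}+\big[\Xi^n_{s,t}(X^n_s)-\Xi^n_{s,t}(X_s)\big]+(\Xi^n_{s,t}-\Xi_{s,t})(X_s).
\end{equation}
So $|Z_{s,t}|_\infty\lesssim(t-s)^{\alpha'}S_\tau$, by \eqref{eq:lip} and \eqref{eq:c1}. Summing over the generations, we find that
\begin{equation}\label{eq:osc}
\text{the oscillation of $Z$ on each grid step in $[0,\tau]$ is }\lesssim h^{\alpha'}S_\tau.
\end{equation}
In particular, $S_\tau\le2(n^{-1/2}+\max_{t\le\tau}|Z_t|_\infty)$. From now on, maxima and sums are over grid times.

\step2 \emph{One step of the grid.} Write $\sL^n_t$ for $\sL^n_{t,t+h}$, and similarly for $A$, $B$, $\Gamma$ and $\psi^\natural$. By \eqref{eq:lip} with $j=1$, the bracket in \eqref{eq:Zinc} equals $D\Xi^n(X_t)[Z_t]$, up to $C|Z_t|^2_\infty$. With \eqref{eq:c2}, \eqref{eq:c3} and \eqref{eq:Znat}, we get
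$$\Big|Z^i_{t,t+h}-(\sL^n_tZ_t)^i-\frac1n\sum_{j\ne i}\Gamma_t(\omega_i,\omega_j)\Big|\lesssim(h^{\theta'}+n^{-\gamma})S_{t+h}+S_t^2.$$
The process $U$ satisfies the same recursion. Indeed, $\psi$ and $\psi^\natural$ are centred in their second argument, so \eqref{eq:hoeffding} and \eqref{eq:psi} give
\begin{gather*}
\frac1n\sum_{l\ne i}B_t(\omega_i,\omega_l)U^l_t=\frac1n\sum_{j\ne i}\int B_t(\omega_i,e)\psi_t(e,\omega_j)\PP(de)+\cO(n^{-1}),\\
\frac1n\sum_{j\ne i}\psi^\natural_t(\omega_i,\omega_j)=\cO(n^{-1/2}h^\theta).
\end{gather*}
We average \eqref{eq:psi} over $j\ne i$ and subtract. This yields $V_0=0$ and
\begin{equation}\label{eq:V}
V_{t+h}=(I+\sL^n_t)V_t+E_t,\qquad|E_t|_\infty\lesssim(h^{\theta'}+n^{-\gamma})S_{t+h}+S_t^2.
\end{equation}

\step3 \emph{Stability of the recursion.} Let $\widehat A_t:=\chi_hA_t$ and $\widehat B_t(\omega,\omega'):=\chi_h(\omega)B_t(\omega,\omega')$. They agree with $A_t$ and $B_t$ on the sample. The propagator of Proposition \ref{prop:psi} has the form
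$$P_{s,t}z(\omega)=J_{s,t}(\omega)z(\omega)+\int Q_{s,t}(\omega,\omega')z(\omega')\PP(d\omega'),$$
where $J_{t,t}=I$, $Q_{t,t}=0$, $J_{s,t}=J_{s+h,t}(I+\widehat A_s)$ and
\begin{equation}\label{eq:Q}
\begin{split}
Q_{s,t}(\omega,\omega')={}&Q_{s+h,t}(\omega,\omega')\big(I+\widehat A_s(\omega')\big)+J_{s+h,t}(\omega)\widehat B_s(\omega,\omega')\\
&+\int Q_{s+h,t}(\omega,e)\widehat B_s(e,\omega')\PP(de).
\end{split}
\end{equation}
We test \eqref{eq:prop} at $\omega$, first on functions supported by $\{\omega\}$, and then on bounded functions that vanish at $\omega$. Since $\PP$ has no atom, this gives
$$|J_{s,t}(\omega)|+\int|Q_{s,t}(\omega,\cdot)|d\PP\le CG(\omega).$$
Iterating \eqref{eq:Q}, we also have
$$Q_{s,t}(\omega,\omega')=\sum_{s\le u<t}P_{u+h,t}\big[\widehat B_u(\cdot,\omega')\big](\omega)\,J_{s,u}(\omega').$$
Thus the $\LL^r(\PP^{\otimes2})$ norms of $Q_{s,t}$ are at most $C_r/h$.

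Let $P^n_{s,t}$ be the matrix with diagonal blocks $J_{s,t}(\omega_i)$ and off-diagonal blocks $\frac1nQ_{s,t}(\omega_i,\omega_j)$. Given $\omega_i$, the sum $\frac1n\sum_{j\ne i}|Q_{s,t}(\omega_i,\omega_j)|$ is within $\cO(n^{-1/2}h^{-1})$ of its mean. Hence $|P^n_{s,t}|_\infty\lesssim1$.

Consider now $P^n_{s+h,t}(I+\sL^n_s)-P^n_{s,t}$. By \eqref{eq:Q}, its block $(i,j)$, for $i\ne j$, is
$$\frac1n\Big[\frac1n\sum_{l\ne i,j}Q_{s+h,t}(\omega_i,\omega_l)\widehat B_s(\omega_l,\omega_j)-\int Q_{s+h,t}(\omega_i,e)\widehat B_s(e,\omega_j)\PP(de)\Big]=\cO(n^{-3/2}h^{-1}).$$
Its block $(i,i)$ is $n^{-2}\sum_{l\ne i}Q_{s+h,t}(\omega_i,\omega_l)\widehat B_s(\omega_l,\omega_i)=\cO(n^{-1}h^{-1})$. Its operator norm is therefore $\lesssim n^{-1/2}h^{-1}$. We write $V_t=\sum_{s<t}(P^n_{s+h,t}V_{s+h}-P^n_{s,t}V_s)$ and use \eqref{eq:V} to obtain
$$|V_t|_\infty\lesssim\sum_{s<t}|E_s|_\infty+n^{-1/2}h^{-2}\max_{s<t}|V_s|_\infty.$$
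Since $n^{-1/2}h^{-2}\le4n^{-1/6}$, the last term can be absorbed. Hence
\begin{equation}\label{eq:stab}
\max_{t\le\tau}|V_t|_\infty\lesssim\big(h^{\theta'-1}+h^{-1}n^{-\gamma}\big)S_\tau+h^{-1}S^2_{\tau-h}.
\end{equation}

\step4 \emph{Conclusion.} We prove by induction on $\tau$ that $S_\tau\le n^{-\gamma}$. This is true for $\tau=0$. Assume it at $\tau-h$. Then $S^2_{\tau-h}\le n^{-\gamma}S_\tau$. Since $h^{-1}n^{-\gamma}\le4h$ and $\theta'<2$, \eqref{eq:stab} gives
\begin{equation}\label{eq:final}
\max_{t\le\tau}|V_t|_\infty\lesssim h^{\theta'-1}S_\tau.
\end{equation}
By Step 1 and the bound on $U$, we have $S_\tau\lesssim n^{-1/2}+h^{\theta'-1}S_\tau$. For $\eta$ small this yields $S_\tau\lesssim n^{-1/2}$, with constants that do not depend on $\tau$. As $\gamma<1/2$, the induction is complete.

Thus $S_1\lesssim n^{-1/2}$. By \eqref{eq:osc}, \eqref{eq:final} and the H\"older bound on $U$,
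$$\sup_{t\in[0,1]}|V_t|_\infty\lesssim n^{-1/2}\big(h^{\theta'-1}+h^{\alpha'}\big).$$
This is \eqref{eq:expansion}, for any $\beta<\frac\gamma2\min(\theta'-1,\alpha')$, once $\eta$ is small enough.
\end{proof}

\begin{cor}[Central limit theorem]\label{cor:clt}
Under the assumptions of Theorem \ref{thm:main}, let $\varphi:C([0,1];\RR^d)\to\RR$ have a bounded and Lipschitz Fr\'echet derivative. Set
$$\Lambda_\varphi(\omega'):=\varphi\big(X(\omega')\big)+\int D\varphi\big(X(\omega)\big)\big[\psi(\omega,\omega')\big]\PP(d\omega).$$
Then $\sqrt n\,\big(\frac1n\sum_i\varphi(X^{i,n})-\EE[\varphi(X)]\big)$ converges in law to a centred Gaussian variable with variance $\mathrm{Var}(\Lambda_\varphi)$. The convergence holds jointly for finitely many $\varphi$. Moreover, for every $t$,
$$n\,\EE\big[|X^{1,n}_t-\overline X^1_t|^2\big]\longrightarrow\int|\psi_t|^2d\PP^{\otimes2}.$$
\end{cor}

\begin{proof}
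By Taylor's formula and Theorem \ref{thm:main}, with $\beta\le1/2$,
$$\frac1n\sum_i\varphi(X^{i,n})=\frac1n\sum_i\varphi(\overline X^i)+\frac1{n^2}\sum_{i\ne j}D\varphi(\overline X^i)\big[\psi(\omega_i,\omega_j)\big]+\cO(n^{-1/2-\beta}).$$
The kernel of the double sum is centred in $\omega_j$. By Hoeffding's decomposition, the right-hand side equals $\frac1n\sum_j\Lambda_\varphi(\omega_j)+\cO(n^{-1/2-\beta})$. We have $\EE[\Lambda_\varphi]=\EE[\varphi(X)]$, so the classical central limit theorem applies. Joint convergence follows by linearity in $\varphi$. The last assertion follows from \eqref{eq:expansion} and the conditional independence of the terms of $U^1$.
\end{proof}

The last result shows that the rate is optimal, and that Assumption 2 is necessary within the class of signals that are straight lines.

\begin{prop}\label{prop:sharp}
Let $W_t=\zeta t$, with its canonical lift, where $\zeta\ge0$ is in $\Lall$ and is not almost surely zero. Assumption 1 holds, and Assumption 2 holds if and only if $\EE[e^{\lambda\zeta}]<\infty$ for all $\lambda>0$. For every $\lambda>0$, there are a diffusivity $\F\in\bigcap_j\cC^j$ on $\RR^2$ and a bounded initial condition such that
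$$\liminf_{n\to\infty}\sqrt n\;\EE\big[|X^{1,n}_1-\overline X^1_1|\big]\ge\frac{\sin1}{\lambda}\sqrt{\frac2\pi}\;\EE\big[e^{\lambda\zeta}-1\big].$$
The right-hand side is positive. If Assumption 2 fails, it is infinite for some $\lambda$.
\end{prop}

\begin{proof}
We have $\zeta(t-s)\le\sr_{s,t}\le C(1+\zeta)(t-s)$. So the least number of intervals in Assumption 2 is comparable to $1+\zeta$, which proves the first assertions.

Let $X_0=(\xi,0)$, where $\xi$ is a uniform random sign independent of $\zeta$, and let
$$\F\big((u,v),\mu\big):=\Big(0,\ \lambda\sin v+\int\sin u'\,\mu(du',dv')\Big).$$
The first coordinate does not move, so the unique solution of \eqref{eq:mf} is $X_t=(\xi,0)$. The second coordinate of the first particle solves
$$\dot v=\zeta_1(\lambda\sin v+g_n),\qquad v_0=0,\qquad g_n:=\frac1n\sum_j\sin\xi_j.$$
The derivative of $v_1$ with respect to $g_n$, at $g_n=0$, is $(e^{\lambda\zeta_1}-1)/\lambda$. So $\sqrt n\,v_1$ converges in law to $\sin(1)\,\mathcal G\,(e^{\lambda\zeta}-1)/\lambda$, where $\mathcal G$ is a standard Gaussian variable independent of $\zeta$. We conclude by Fatou's lemma.
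\end{proof}

\appendix
\section{Integrability and Sampling Estimates}\label{app}

\subsection{Gaussian Signals}

Let $W$ be a continuous centred Gaussian process with independent components. Assume that, for some $\varrho\in[1,2)$, the $\varrho$-variation of its covariance on $[s,t]^2$ is at most $C(t-s)^{1/\varrho}$. Let $p\in(2\varrho,4)$. Assume also that the Cameron--Martin space $\mathcal H$ embeds continuously in the paths of finite $p_0$-variation, where $1\le p_0<2$ and $1/p+1/p_0>1$.

If $\varrho<3/2$, as in \cite{BCD2}, we may take $p_0=\varrho$ and $p$ close to $2\varrho$, see \cite[Chapter 15]{FV}. For fractional Brownian motion with index $H\le1/2$, we have $\varrho=1/(2H)$, and the embedding holds for every $p_0>1/(H+1/2)$ by \cite{FV06}. The conditions can then be met as soon as $H>1/4$.

\begin{prop}\label{prop:gauss}
The canonical lifts of independent copies of $W$ form a rough set-up that satisfies Assumptions 1 and 2.
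\end{prop}

\begin{proof}
We adapt the argument of \cite{CLL}, and use three facts from \cite[Chapters 9 and 15]{FV}.

$\bullet$ The iterated integrals of the piecewise linear approximations of finitely many independent copies of $W$ converge to a geometric rough path. Its $\alpha$-H\"older norm has finite moments of all orders. This gives the set-up and Assumption 1.

$\bullet$ On a set of full measure, for all Cameron--Martin paths $g$ at once, the lift of the path shifted by $g$ is the translate $T_g$ of the lift.

$\bullet$ On any interval, the homogeneous $p$-variation norm of $T_g\mathbf x$ is at most $C(\|\mathbf x\|_{p\text{-var}}+\|g\|_{p_0\text{-var}})$.

Let $\widehat K(\omega)$ be the $\LL^{2N}$ norm of the homogeneous H\"older norm of the lift of $N$ copies, given that the first one is $\omega$. We translate the first copy only, and integrate over the others. For almost every $\omega$ and all $g\in\mathcal H$, this gives
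$$\sr_{s,t}(\omega+g)\le C\big(\widehat K(\omega)(t-s)^\alpha+\|g\|_{p_0\text{-var};[s,t]}\big).$$
Since $p\ge p_0$, it follows that
$$w_0(s,t,\omega+g)\le C\big(\widehat K(\omega)^p(t-s)+\|g\|^p_{p_0\text{-var};[s,t]}\big).$$
The function $\|g\|^{p_0}_{p_0\text{-var};[s,t]}$ is continuous and superadditive. So the number of intervals needed at $\omega+g$ is at most $C_c(1+\widehat K(\omega)^p+\|g\|_{\mathcal H}^{p_0})$.

Choose a compact set $\mathcal A$ of probability at least $1/2$ on which these estimates hold and $\widehat K$ is bounded. We may take $\cN_c:=C_c(1+\mathrm{dist}_{\mathcal H}(\cdot,\mathcal A)^{p_0})$. By Borell's inequality, $\mathrm{dist}_{\mathcal H}(\cdot,\mathcal A)$ has Gaussian tails. Assumption 2 follows because $p_0<2$.
\end{proof}

\subsection{Changing the Population in a Monomial}

Let $\cT$ be a monomial as in \eqref{eq:monomial}. Assume that $x$ and $v$ are in $\Lall$, and that the kernel $\kappa$ has finite moments of all orders on $\Omega^k$ and on each of its diagonals. Write $\mu:=\mu^\PP_x$, $\mathbf e:=(e_1,\dots,e_k)$ and $x(\mathbf e):=(x(e_1),\dots,x(e_k))$.

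We begin with the population $\pi^\epsilon$. We have $\dd_1(\mu_x^{\pi^\epsilon},\mu)\le\epsilon|x|_1(\omega')$. Expanding the product measure, we get for a monomial of class $0$
\begin{equation}\label{eq:atom}
\big|(\cT^{\pi^\epsilon}-\cT^\PP)(x)(\omega)\big|\le C\epsilon\big(1+|x|_1(\omega')\big)\int|\kappa(\omega,\cdot)|\,d(\PP+\delta_{\omega'})^{\otimes(k-1)}.
\end{equation}
For $\Phi\in\cC^1$ and $z\in(\RR^d)^k$, set
$$\phi_x(z,\nu,\omega'):=\int_\Omega\int_0^1D_\mu\Phi(z,\nu)\big((1-\lambda)x(e)+\lambda x(\omega')\big)\cdot\big(x(\omega')-x(e)\big)\,d\lambda\,\PP(de).$$
The inner integral is antisymmetric in $(e,\omega')$, so $\phi_x$ is centred in $\omega'$. Suppose that $\nu\ge\epsilon\mu$, and move the mass $\epsilon\mu$ to the point $x(\omega')$ along straight lines. The intermediate measures stay within $\epsilon|x|_1(\omega')$ of $\nu$ for $\dd_1$. Therefore
\begin{equation}\label{eq:flat}
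\big|\Phi\big(z,\nu+\epsilon(\delta_{x(\omega')}-\mu)\big)-\Phi(z,\nu)-\epsilon\,\phi_x(z,\nu,\omega')\big|\le C\epsilon^2|x|_1(\omega')^2.
\end{equation}
For a function $f$ on $\Omega^k$, denote by
$$\mathsf Hf(e_1,\omega'):=\sum_{i=2}^k\int f(\mathbf e)\,(\delta_{\omega'}-\PP)(de_i)\prod_{j\ne1,i}\PP(de_j)$$
its first Hoeffding projection. By \eqref{eq:flat}, the derivative of $\cT^{\pi^\epsilon}(x)$ at $\epsilon=0$ exists for a monomial of class $1$, and it equals
\begin{equation}\label{eq:dot}
\dot\cT(e_1,\omega')=\int\phi_x\big(x(\mathbf e),\mu,\omega'\big)\kappa(\mathbf e)\,\PP(de_2)\cdots\PP(de_k)+\mathsf H\big[\Phi(x(\cdot),\mu)\kappa\big](e_1,\omega').
\end{equation}

For the population $\pi_n$, we use two known facts. First, $\dd_1(\mu^{\pi_n}_x,\mu)=\cO(\varsigma_n)=\cO(n^{-\gamma})$, by \cite{FG}; see also \cite[Lemma A.2]{BCD2}. Second, if $f$ has finite moments of all orders on $\Omega^k$ and on its diagonals, then
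\begin{equation}\label{eq:hoeffding}
\int f(\omega_1,\cdot)\,d\big(\pi_n^{\otimes(k-1)}-\PP^{\otimes(k-1)}\big)=\frac1n\sum_{j\ne1}\mathsf Hf(\omega_1,\omega_j)+\cO(n^{-1})=\cO(n^{-1/2}),
\end{equation}
with constants proportional to the norms of $f$. Indeed, the tuples with a repeated index form a fraction $O(1/n)$ of all tuples. For the others, one applies Hoeffding's decomposition given $\omega_1$, and Burkholder's inequality to each degenerate component. The same holds with two labels kept fixed.

\begin{lem}\label{lem:sampling}
Let $\Delta(x):=(\cT^{\pi_n}-\cT^\PP)(x)(\omega_1)$. The following bounds are uniform when the moments of $x$, $v$ and $\kappa$ stay bounded.
\begin{enumerate}
\item[(i)] If $\cT$ is of class $0$, then $\Delta(x)=\cO(n^{-\gamma})$. This remains true if a second label is set equal to $\omega_2$ instead of being integrated.
\item[(ii)] If $\cT$ is of class $1$, then $\Delta(x)=\frac1n\sum_{j\ne1}\dot\cT(\omega_1,\omega_j)+\cO(n^{-1/2-\gamma})$. In particular, $\Delta(x)=\cO(n^{-1/2})$.
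\item[(iii)] If $\cT$ is of class $1$, then $D\Delta(x)[v]=\cO(n^{-1/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\Upsilon(z,x):=\Phi(z,\mu_x^{\pi_n})-\Phi(z,\mu_x^\PP)$. With $e_1=\omega_1$, we have
\begin{equation}\label{eq:split}
\Delta(x)=\int\Phi\big(x(\mathbf e),\mu^\PP_x\big)\kappa\,d\big(\pi_n^{\otimes(k-1)}-\PP^{\otimes(k-1)}\big)+\int\Upsilon\big(x(\mathbf e),x\big)\kappa\,d\pi_n^{\otimes(k-1)}.
\end{equation}
Item (i) follows from the two facts above. Assume now that $\Phi\in\cC^1$.

\step1 Let $z,z'$ be deterministic, and let $\nu_j:=\frac1n\sum_{i\le j}\delta_{x(\omega_i)}+(1-\frac jn)\mu$. Summing \eqref{eq:flat} with $\epsilon=1/n$, we get
$$\Upsilon(z,x)=\frac1n\sum_{j=1}^n\phi_x(z,\nu_{j-1},\omega_j)+\cO(n^{-1}).$$
The summands are martingale increments. Since $\dd_1(\nu_j,\mu)=\cO(\frac jnj^{-\gamma})=\cO(n^{-\gamma})$, Burkholder's inequality gives
\begin{equation}\label{eq:s1}
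\Upsilon(z,x)=\frac1n\sum_{j=1}^n\phi_x(z,\mu,\omega_j)+\cO(n^{-1/2-\gamma}).
\end{equation}
Now replace $(z,x)$ by $(z+\epsilon z',x+\epsilon v)$, with $\epsilon\le1$. As $D_\mu\Phi$ is bounded and Lipschitz, each increment changes by $\cO(\epsilon(1+|z'|))$. Burkholder's inequality, applied to the difference of the two martingales, gives
\begin{equation}\label{eq:s2}
\Upsilon(z+\epsilon z',x+\epsilon v)-\Upsilon(z,x)=\cO\big(n^{-1}+\epsilon(1+|z'|)n^{-1/2}\big).
\end{equation}

\step2 The last integral in \eqref{eq:split} is an average over tuples $\mathbf e$ of sample labels. For a given tuple, we replace these labels, of which there are at most $k$, by fresh independent ones inside the empirical measure. This changes $\Upsilon$, and the sum in \eqref{eq:s1}, by $\cO(1/n)$. We can then apply \eqref{eq:s1} and \eqref{eq:s2} conditionally on the tuple, with $z=x(\mathbf e)$ and $z'=v(\mathbf e)$, and average by Minkowski's inequality.

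By \eqref{eq:s1}, the last integral in \eqref{eq:split} is $\int\phi_x(x(\mathbf e),\mu,e)\kappa(\mathbf e)\,d\pi_n^{\otimes(k-1)}\,\pi_n(de)$, up to $\cO(n^{-1/2-\gamma})$. The kernel is centred in $e$. We apply \eqref{eq:hoeffding} to this integral and to the first one in \eqref{eq:split}. The linear terms add up to \eqref{eq:dot}, which proves (ii).

\step3 When $x$ is replaced by $x+\epsilon v$, the integrand of the first term in \eqref{eq:split} changes by $O(\epsilon)$ in every $\LL^r$. So that term changes by $\cO(\epsilon n^{-1/2})$. Together with \eqref{eq:s2}, this gives
$$\Delta(x+\epsilon v)-\Delta(x)=\cO\big(n^{-1}+\epsilon n^{-1/2}\big).$$
The derivatives of $\Phi$ are Lipschitz, so the left-hand side also equals $\epsilon D\Delta(x)[v]+\cO(\epsilon^2)$. Hence
$$D\Delta(x)[v]=\cO\big((\epsilon n)^{-1}+n^{-1/2}+\epsilon\big),$$
and the choice $\epsilon=n^{-1/2}$ proves (iii).
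\end{proof}

\end{document}
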